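# Schröer's theorem on Kummer fibres in characteristic two, by differentiating the addition map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schröer proved that, for an abelian surface $A$ in characteristic two, the fibres of $\operatorname{Hilb}^2(A)\to A$ are nonsmooth and geometrically reduced, and are geometrically normal exactly when $A$ is not superspecial. We deduce this directly from the quadratic term of the formal group law. As complements, we give short proofs of his related results and decide smoothness and normality for every number of points and every positive characteristic.

## 1. Introduction

Let $A$ be an abelian surface over a field $k$ of characteristic $p>0$. The Hilbert scheme $\operatorname{Hilb}^n(A)$ is smooth, projective and geometrically irreducible of dimension $2n$ [Fo]. It carries an addition morphism $s_n:\operatorname{Hilb}^n(A)\to A$, which sends $n$ distinct points to their sum. As in [S], $A$ is *superspecial* if $\dim\operatorname{Hom}(\alpha_p,A_{\bar k})=2$.

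The main theorem of [S] is the following.

**Theorem 1 (Schröer).** *Let $p=2$. Every fibre of $s_2$ is geometrically integral and nonsmooth. A fibre is geometrically normal if and only if $A$ is not superspecial.*

**Previous work.** The only earlier proof I know is Schröer's. Using Artin's normal form for wild involutions [A], he constructs a blow-up of $A/\{\pm1\}$, embeds it in the Hilbert scheme, and identifies it with the zero fibre. He then treats the possible $p$-ranks separately. This uses the work of Shioda [Sh] and Katsura [K], the classification of rational double points, and Katsura's explicit equation in the supersingular case.

A cubic detecting the singular points, with coefficients taken from Artin's normal form, appears in [S, Prop. 1.11]. For ordinary $A$, Lazda and Skorobogatov [LS, §2] use Schröer's results to match the singular points over the origin with the subgroups $\mu_2\subset A$.

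**What is new.** Section 2 proves Theorem 1 from one formula. At the double point with tangent vector $D$,
$$\operatorname{im}(ds_2)=kD+k\,B(D,D),$$
where $B$ is the quadratic term of the formal group law. The proof needs no quotient surface, blow-up, normal form, classification of singularities, or distinction between $p$-ranks. Besides the facts above, it uses only that multiplication by $2$ is an isogeny, and textbook algebraic geometry such as Serre's criteria.

**Section 2 is the whole proof of Theorem 1.** The later sections are complements.

- Section 3 reproves the other two theorems in the introduction of [S].
- Section 4 recovers the minimally elliptic singularity announced in its abstract.
- Section 5 answers the question in [S, §10] about general $n$ and $p$.

I do not recompute the types of the rational double points or the resolution graphs found in [S].

## 2. Proof of Theorem 1

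Write $H=\operatorname{Hilb}^2(A)$ and $s=s_2$. Every geometric fibre is a closed fibre after extending $k$, and such an extension does not affect superspeciality. So we may assume $k$ algebraically closed and consider only closed fibres.

For $x\in A(k)$ we have $s(Z+x)=s(Z)+2x$, since this holds on the dense set of reduced $Z$. Multiplication by $2$ is surjective, so all closed fibres are isomorphic to $K=s^{-1}(0)$. In particular $K$ has pure dimension two. It is locally cut out by two equations in the smooth fourfold $H$. Hence $K$ is Cohen–Macaulay, and it is smooth at $Z$ exactly when $ds_Z$ is surjective.

### The group law

Choose formal coordinates $u,v$ at $0\in A$, and let $e_1,e_2$ be the dual basis of $L=T_0A$. The formal group law satisfies $F(X,0)=X$ and $F(X,Y)=F(Y,X)$. Therefore
$$F(X,Y)=X+Y+B(X,Y)+(\text{terms of degree}\ge3),$$
with $B:L\times L\to L$ symmetric and bilinear. Put $\varphi(D)=B(D,D)$. Since $p=2$,
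$$\varphi(\lambda e_1+\mu e_2)=\lambda^2\varphi(e_1)+\mu^2\varphi(e_2).\tag{1}$$

A pointed morphism from $\alpha_2=\operatorname{Spec}k[\epsilon]/(\epsilon^2)$ to $A$ has the form $\epsilon\mapsto\epsilon D$ with $D\in L$. Modulo $(\epsilon^2,\epsilon'^2)$ we have
$$F(\epsilon D,\epsilon'D)=(\epsilon+\epsilon')D+\epsilon\epsilon'\varphi(D).\tag{2}$$
So this morphism is a homomorphism exactly when $\varphi(D)=0$. Thus $\operatorname{Hom}(\alpha_2,A)=\ker\varphi$, and
$$A\text{ is superspecial}\iff\varphi=0.\tag{3}$$

### The differential

For $0\ne D\in L$, let $Z_D$ be the length-two subscheme at the origin with tangent line $kD$.

**Lemma 2.** *We have $s(Z_D)=0$, and the image of $ds$ at $Z_D$ is $kD+k\varphi(D)$.*

*Proof.* After a linear change of coordinates, $D=e_1$ and $Z_D$ has ideal $(u^2,v)$. The algebra of a flat deformation of $Z_D$ over a local Artin $k$-algebra is free on $1,u$. Its ideal is therefore
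$$(u^2-au+b,\ \ v-cu-w)$$
for unique $a,b,c,w$ in the maximal ideal, and all such values occur. So $\widehat{\mathcal O}_{H,Z_D}=k[[a,b,c,w]]$.

Embed this ring in $\Lambda=k[[t_1,t_2,c,w]]$ by $a=t_1+t_2$ and $b=t_1t_2$. Over the fraction field of $\Lambda$, the universal subscheme consists of the two distinct points
$$P_i=(t_i,\ ct_i+w),\qquad i=1,2.$$
Hence the pair of power series in $a,b,c,w$ that describes $s$ equals $F(P_1,P_2)$. Up to terms of degree at least three in $t_1,t_2,c,w$, this is
$$a\,e_1+(ac+2w)\,e_2+b\,B(e_1,e_1)+aw\,B(e_1,e_2)+w^2B(e_2,e_2).$$
In $\Lambda$ the elements $a,c,w$ are homogeneous of degree one, and $b$ is homogeneous of degree two. So the omitted terms contribute nothing linear in $a,b,c,w$. As $2=0$, we get
$$s\equiv a\,D+b\,\varphi(D)\pmod{(a,b,c,w)^2}.\tag{4}$$
This proves the lemma. ∎

### Conclusion

The map $(P,Q)\mapsto\{P,Q\}$, defined off the diagonal of $A\times A$, composes with $s$ to give the smooth map $P+Q$. So $ds$ is surjective at every reduced $Z$. The open set $K^\circ\subset K$ of reduced subschemes is therefore smooth. It is irreducible, being the image of $A\smallsetminus A[2]$ under $x\mapsto\{x,-x\}$.

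The remaining points of $K$ are the $Z_D+x$ with $2x=0$. They form finitely many curves, each parametrised by $[D]\in\mathbb P^1$. Since $K$ has pure dimension two, $K^\circ$ is dense. Thus $K$ is irreducible, generically reduced and Cohen–Macaulay. Hence **$K$ is integral**.

By Lemma 2 and translation, $K$ is singular at $Z_D+x$ exactly when $\det(D,\varphi(D))=0$. Write $D=\lambda e_1+\mu e_2$ and $\varphi(e_j)=m_{1j}e_1+m_{2j}e_2$. By (1),
$$\det(D,\varphi(D))=m_{21}\lambda^3+m_{11}\lambda^2\mu+m_{22}\lambda\mu^2+m_{12}\mu^3.\tag{5}$$
A binary cubic has a zero in $\mathbb P^1$, so **$K$ is singular**.

By Serre's criterion, the Cohen–Macaulay surface $K$ is normal exactly when its singular locus is finite, that is, when (5) is not the zero form. The four coefficients of (5) are the four matrix entries of $\varphi$. By (3), **$K$ is normal if and only if $A$ is not superspecial**. This proves Theorem 1. ∎

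The map $s$ is flat, since its source and target are smooth and its fibres have constant dimension. As it is proper with geometrically integral fibres, $s_*\mathcal O_H=\mathcal O_A$. Its generic fibre is regular, because $H$ is, but is not smooth. So $s$ is a *quasifibration* in the sense of [S].

## 3. Complement: the blow-up description

Let $S$ be a smooth quasiprojective surface in characteristic two. Let $G=\mathbb Z/2$ act on it with finitely many fixed points, and let $q:S\to T=S/G$ be the quotient. Let $T^\circ\subset T$ be the locus of free orbits. Let $g:T'\to T$ be the blow-up of the schematic image of the fixed scheme $S^G$.

From [A] we use only that $T$ has hypersurface singularities, so that $\omega_T$ is invertible.

**Theorem 3 (Schröer).** *The scheme $T'$ is the closure of $T^\circ$ in $\operatorname{Hilb}^2(S)$. Moreover $R^1g_*\mathcal O_{T'}=0$ and $\omega_{T'}=g^*\omega_T$. If there is a single fixed point, then $T'$ is the reduction of the scheme $\operatorname{Hilb}^G(S)$ of invariant length-two subschemes. For the sign involution on $A$, we have $T'=K$.*

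*Proof.* We may assume $k$ algebraically closed. Write $f\mapsto\bar f$ for the involution and $\operatorname{tr}f=f+\bar f$. Put $M=q_*\mathcal O_S$ and $J=\operatorname{tr}M\subset\mathcal O_T$. The ideal of $S^G$ is $I=J\mathcal O_S$.

*The centre has ideal $J$.* Let $R$ be the local ring at a fixed point, with regular parameters $u,v$. Since $S^G$ is the intersection of the graph with the diagonal, $I$ is generated there by $\alpha=\operatorname{tr}u$ and $\beta=\operatorname{tr}v$. These form a regular sequence, because the fixed point is isolated.

Suppose $f=r\alpha+r'\beta$ is invariant. Then $\alpha\operatorname{tr}r=\beta\operatorname{tr}r'$. So $\operatorname{tr}r=e\beta$ and $\operatorname{tr}r'=e\alpha$ for some $e\in R$, necessarily invariant. The elements $r+ev$ and $r'+eu$ are invariant, and
$$f=(r+ev)\alpha+(r'+eu)\beta+e\operatorname{tr}(u\bar v)\in J.$$
Thus $I\cap\mathcal O_T=J$.

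*The embedding.* We use the Plücker embedding, as in [ES], and work relative to the quotient, as in [Bl]. There are closed embeddings
$$\operatorname{Hilb}^2(S/T)\subset\operatorname{Grass}_2(M)\subset\mathbb P(\wedge^2M),$$
and all three schemes restrict to $T^\circ$ over $T^\circ$. The map $\wedge^2M\to J$ given by $f_1\wedge f_2\mapsto\operatorname{tr}(f_1\bar f_2)$ is surjective. It embeds $T'=\operatorname{Bl}_JT$ in $\mathbb P(\wedge^2M)$ as the closure of $T^\circ$. So $T'$ is closed in $\operatorname{Hilb}^2(S/T)$.

In turn, $\operatorname{Hilb}^2(S/T)$ is closed in $\operatorname{Hilb}^2(S)$. Indeed, for a flat family $Z\to X$ of length-two subschemes, the map $Z\to T$ descends to $X$, uniquely, exactly when the two maps $Z\times_XZ\to T$ agree. This is a closed condition on $X$, since $T$ is separated and $Z\times_XZ$ is finite locally free over $X$.

*Vanishing.* Let $h:S'\to T'$ be the universal family. By flatness, $S'\subset T'\times_TS$ is the closure of its part over $T^\circ$. So the projection $\pi:S'\to S$ is the blow-up of $I$. Write $I\mathcal O_{S'}=\mathcal O(-E)$. Over $R$, the scheme $S'$ is the hypersurface $\alpha Y=\beta X$ in $\mathbb P^1_R$, and $\mathcal O(E)=\mathcal O(-1)$.

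Since $M$ generates $h_*\mathcal O_{S'}$, the trace maps $h_*\mathcal O_{S'}$ onto $J\mathcal O_{T'}$. Twisting gives a surjection $h_*\mathcal O(E)\to\mathcal O_{T'}$. Work over $\operatorname{Spec}R^G$. All fibres have dimension at most one, so $H^1$ is right exact, and
$$0=H^1(\mathbb P^1_R,\mathcal O(-1))\twoheadrightarrow H^1(S',\mathcal O(E))\twoheadrightarrow H^1(T',\mathcal O_{T'}).$$

*Crepancy.* The hypersurface $S'$ is Gorenstein, hence so is $T'$ by flat descent. Locally $h_*\mathcal O_{S'}=\mathcal O_{T'}[\theta]/(\theta^2+\tau\theta+\nu)$. The different is generated by $2\theta+\tau=\tau=\operatorname{tr}\theta$, which generates $J\mathcal O_{T'}$. Adjunction for $h$ and for $\pi$ gives equalities of sheaves of rational two-forms
$$h^*\omega_{T'}(E)=\omega_{S'}=\pi^*\omega_S(E).$$
Since $q$ is étale in codimension one, a local generator of $\omega_T$ pulls back to a generator of $\omega_S$. It therefore generates $h^*\omega_{T'}$, and hence $\omega_{T'}$.

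*The identifications.* Suppose there is one fixed point. The closed subscheme $\operatorname{Hilb}^G(S)$ contains $T^\circ$, hence $T'$. Its points outside $T^\circ$ lie in the $\mathbb P^1$ of tangent directions at the fixed point. The complete curve $h(E)\subset T'$ fills this $\mathbb P^1$. So $T'=\operatorname{Hilb}^G(S)_{\rm red}$.

For the sign involution, $K$ is integral and contains $T^\circ=K^\circ$ as a dense open set. So $K=T'$. ∎

## 4. Complement: the minimally elliptic point

Let $k$ be algebraically closed of characteristic two. A normal surface singularity is *minimally elliptic* if it is Gorenstein and $R^1\rho_*\mathcal O$ has length one for a resolution $\rho$ [L].

**Proposition 4 (Schröer).** *If $A$ is supersingular but not superspecial, then $K$ has exactly one singular point, and it is minimally elliptic.*

*Proof.* By (2), $\varphi(D)$ is the square of $D$ as an invariant derivation. Since $A$ has $2$-rank zero, $\varphi$ is nilpotent, and $A[2]$ is a single point of length $16$ [M, §15]. As $\varphi\ne0$, we can choose the basis so that $\varphi(e_1)=0$ and $\varphi(e_2)=e_1$. The cubic (5) is then $\mu^3$, so $Z_{e_1}$ is the only singular point.

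*The multiplicity is at least three.* Multiplication by $2$ has identically zero differential. So it is given by a pair of series $V_i(u^2,v^2)$, $i=1,2$. By the form of $\varphi$, the series $V_1(\xi,\eta)$ has linear part $\eta$, and $V_2(\xi,\eta)$ has none. Also $V_2$ has no $\xi^2$ term. Otherwise $k[[\xi,\eta]]/(V_1,V_2)$ would have length $2$, and $A[2]$ would have length $8$.

Use the chart of Lemma 2, with maximal ideal $\mathfrak m$. Setting $a=0$ makes $P_1=P_2$. Hence the two components of $s$ have the form
$$f_i=V_i(b,\ c^2b+w^2)+a\,r_i.$$
The first summand lies in $\mathfrak m^2$ for $i=1$ and in $\mathfrak m^3$ for $i=2$. By (4), $r_1$ is a unit and $r_2\in\mathfrak m$. Thus $K$ is cut out in the smooth threefold $f_1=0$ by $f_2-(r_2/r_1)f_1\in\mathfrak m^3$. In particular the point is not a rational double point.

*The length is one.* This step adapts the global argument of [S, §6]. The invariant two-form of $A$ trivialises $\omega_K$, by Theorem 3. Let $\rho:\tilde K\to K$ be the minimal resolution. For a normal Gorenstein singularity other than a rational double point, $\omega_{\tilde K}=\rho^*\omega_K(-\Delta)$ with $\Delta$ effective and nonzero. So $H^2(\mathcal O_{\tilde K})=0$. The Picard scheme of $\tilde K$ is then smooth, and $h^1(\mathcal O_{\tilde K})=\dim\operatorname{Alb}\tilde K$.

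The dominant rational map $x\mapsto\{x,-x\}$ induces a morphism $A\to\operatorname{Alb}\tilde K$. This is a translate of a homomorphism $\psi$, and it is invariant under $x\mapsto-x$. Thus $2\psi=0$, so $\psi=0$ and $\operatorname{Alb}\tilde K=0$. The Leray sequence now gives
$$H^0(K,R^1\rho_*\mathcal O_{\tilde K})\cong H^2(K,\mathcal O_K)\cong H^0(K,\omega_K)^\vee=k.$$
This proves the proposition. ∎

## 5. Complement: all $n$ and all $p$

Schröer asks for which $p$, $n$ and $A$ the map $s_n$ is a quasifibration. Smoothness for $p\nmid n$ is known [FL, Prop. 6.5]. Huibregtse [H] studied the singularities of such maps by symmetrised differentials. As I recall, he also obtained that case and examples of nonsmoothness, so I claim no priority for those. I have not seen the following description of the critical locus, or the normality statement, elsewhere.

**Theorem 5.** *Let $k$ be algebraically closed of characteristic $p>0$, and let $n\ge2$.*

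1. *The map $s_n$ is nonsmooth at $Z$ exactly when $Z$ is invariant under translation by a subgroup $\alpha_p$ or $\mu_p$ of $A$.*
2. *If $p\nmid n$, then $s_n$ is smooth. If $p\mid n$, it is a quasifibration and all its fibres are nonsmooth.*
3. *The fibres are geometrically normal unless $p=n=2$ and $A$ is superspecial.*

*Proof.* Let $\omega\ne0$ be an invariant two-form on $A$. Following Beauville [Be], descend $\sum\operatorname{pr}_i^*\omega$ to a form $\sigma$ on the locus of reduced subschemes. We first check that, in every characteristic, $\sigma$ extends to a nondegenerate form on $\operatorname{Hilb}^n(A)$.

Subschemes supported on at most $n-2$ points form a set of codimension at least two [BK, §7.4]. Away from this set, the Hilbert scheme is étale locally $\operatorname{Hilb}^2(A)\times A^{n-2}$. So it suffices to work in the chart of Lemma 2, which is valid for every $p$.

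Write $\omega=f(u,v)\,du\wedge dv$. From $(2t_i-a)\,dt_i=t_i\,da-db$ we get
$$\sigma=\frac{\Phi(t_1)-\Phi(t_2)}{t_1-t_2},\qquad \Phi(t)=f(t,ct+w)\,(t\,da-db)\wedge(t\,dc+dw).$$
This divided difference is a symmetric power series in $t_1,t_2$, so $\sigma$ is regular. Its value at the origin is
$$f(0)\,(da\wedge dw-db\wedge dc)-f_u(0)\,db\wedge dw,$$
which is nondegenerate because $f(0)\ne0$.

An invariant vector field $D\in L$ induces, by translation, a vector field $\tilde D$ on the Hilbert scheme. Contraction gives
$$\iota_{\tilde D}\sigma=s_n^*(\iota_D\omega).$$
Indeed, on $A^n$ both sides pull back to $\sum\operatorname{pr}_i^*(\iota_D\omega)$. Every invariant one-form is $\iota_D\omega$ for a unique $D$. Since $\sigma$ is nondegenerate, the kernel of the cotangent map of $s_n$ at $Z$ is identified with
$$L_Z=\{D:\tilde D(Z)=0\}=\{D:D(I_Z)\subset I_Z\}.$$

This subspace is stable under the $p$-semilinear map $D\mapsto D^p$. If it is nonzero, it contains a stable line. This is clear in dimension one, and in dimension two the binary form $\det(D,D^p)$ of degree $p+1$ has a zero. Stable lines $kD$ correspond to subgroups $N\cong\alpha_p$ or $\mu_p$ of $A$ [M, §15]. The condition $D(I_Z)\subset I_Z$ says that $Z$ is $N$-invariant. This proves assertion 1, and shows that at least one such $N$ exists.

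By descent, the $N$-invariant subschemes are the preimages of subschemes of $A/N$. So none has length $n$ if $p\nmid n$. If $p\mid n$, they are parametrised by $\operatorname{Hilb}^{n/p}(A/N)$. Letting $kD$ vary in $\mathbb P^1$, we find that the critical locus is then nonempty and has dimension at most $2n/p+1$.

Translations permute the closed fibres transitively. So these are local complete intersections of dimension $2n-2$, and $s_n$ is flat. If $p\mid n$, each fibre has a nonempty singular locus of codimension at least
$$2n-\frac{2n}{p}-1=\frac{2n}{p}(p-1)-1.$$
This is at least $3$ unless $p=n=2$. Serre's criterion and Theorem 1 give assertion 3, with nonclosed fibres handled by extending $k$.

Finally, the fibres of the Hilbert–Chow morphism are connected by Zariski's main theorem, and those of $\operatorname{Sym}^nA\to A$ are images of $A^{n-1}$. So the geometric fibres of $s_n$ are connected and reduced, and $s_{n*}\mathcal O=\mathcal O_A$. This completes assertion 2. ∎
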